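\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbf{Aff}}

\begin{document}
\title[Abelian covers of the pillowcase and shapes of triangles]{Relative cohomology of abelian covers of the pillowcase via shapes of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Wu's description of the action of the affine group on the relative cohomology of an abelian cover of the flat pillowcase. Each eigenspace of the deck group is cut out by one linear equation, which says that three vectors close up to a triangle. The triangle groups and the splitting criterion are then read off from three reflections of the pillowcase.
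\end{abstract}
\maketitle

\section{Introduction}

The flat pillowcase $P$ is a half-translation sphere with four cone points $z_1,\dots,z_4$ of angle $\pi$. Let $M\to P$ be a connected normal cover with finite abelian deck group $G$, unbranched away from these points, and let $\Sigma\subset M$ be their preimage. Write $g_j\in G$ for the monodromy around $z_j$, and $\Aff$ for the group of affine diffeomorphisms of the pair $(M,\Sigma)$. Wu \cite{wu} described the action of $\Aff$ on $H^1(M,\Sigma;\C)$ for every such cover, after Matheus and Yoccoz \cite{my} had treated two examples. The description consists of the three theorems below, numbered as in \cite{wu}. We give a simpler proof of all three.

For a character $\rho:G\to\C^*$, let $H^1(\rho)$ be the space of classes $\alpha\in H^1(M,\Sigma;\C)$ with $g^*\alpha=\rho(g)\alpha$ for all $g\in G$.

\begin{thm}\label{dec}
\leavevmode
\begin{enumerate}
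\item $H^1(M,\Sigma;\C)=\bigoplus_\rho H^1(\rho)$, and $\Aff$ permutes the summands.
\item $\dim H^1(\rho)=3$ for $\rho=1$, and $\dim H^1(\rho)=2$ for $\rho\neq1$.
\end{enumerate}
\end{thm}

Each summand is invariant under the group $\Gamma$ of orientation preserving elements of $\Aff$ that commute with $G$. Let $\Gamma_1\subset\Gamma$ be generated by lifts $\gamma_1,\gamma_2$ of the horizontal and vertical Dehn twists of $P$. Let $r:H^1(M,\Sigma;\C)\to H^1(M;\C)$ be the natural surjection. It maps $H^1(\rho)$ onto the $\rho$-eigenspace $H^1_{abs}(\rho)$ of $H^1(M;\C)$.

\begin{thm}\label{split}
Let $n$ be the number of indices $j$ with $\rho(g_j)=1$.
\begin{enumerate}
\item If $n=2$ or $n=4$, then $H^1_{abs}(\rho)=0$.
\item If $n=1$, then $\dim H^1_{abs}(\rho)=1$, and $H^1(\rho)\to H^1_{abs}(\rho)$ does not split over $\Gamma$, or even over $\Gamma_1$.
\item Otherwise $n=0$, and $H^1(\rho)\to H^1_{abs}(\rho)$ is an isomorphism of $2$-dimensional spaces.
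\end{enumerate}
The kernel of $r$ has an $\Aff$-invariant complement exactly when no character falls under (2). This happens exactly when, for every $k$, either $\langle g_k\rangle$ contains some $g_j$ with $j\neq k$, or $G/\langle g_k\rangle\cong(\Z/2)^2$.
\end{thm}

As in \cite{wu}, a triangle group is the group generated by the reflections in the sides of a geodesic triangle. It need not be discrete, and a hyperbolic triangle may have ideal vertices.

\begin{thm}\label{tri}
In cases (2) and (3), the group by which $\Gamma_1$ acts on $\mathbb{P}H^1(\rho)\cong\mathbb{CP}^1$ is the orientation preserving subgroup, of index $2$, of a spherical, Euclidean or hyperbolic triangle group.
\end{thm}

Our proof also gives the angles of the triangle. From them we recover Wu's answer to a question of Smillie and Weiss.

\begin{prop}\label{sw}
For some cover $M$, singular at every point of $\Sigma$, there is a decomposition $H^1(M,\Sigma;\C)=N\oplus\overline N\oplus H$ with $H=\overline H$, whose summands are invariant under the orientation preserving affine group. This group preserves a definite Hermitian form on $N$, and its image in $GL(N)$ is not discrete.
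\end{prop}

The proof in \cite{wu} factors affine maps into five kinds of basic maps between different covers and computes the action of each kind. It then finds the signature of the Hodge form and goes through the resulting geometries. For absolute cohomology there is a classical route through Hodge theory and the hypergeometric equation \cite{schwarz,dm,wright}. Cousin and Moussard \cite{cm} study the dual representations, including the reducible ones, by means of braid matrices.

Our proof of the three theorems needs no generators of $\Aff$, no matrices for the action of the twists, no Hermitian form and no differential equation. It rests on one linear equation \eqref{cocycle}, one identity between chains \eqref{chains}, and the circumscribed circle of a triangle. The three geometries are handled together, and the failure of splitting comes out as a corollary.

Several ingredients are old. The dimension count is a form of the usual one for twisted cohomology \cite{dm}. Cutting a cone sphere along arcs from one vertex, and using the resulting polygon for coordinates and for computing area, is taken from Thurston \cite[\S7]{thurston}. The unfolding itself goes back to Alexandrov, and flat spheres with four cone points are studied in \cite{gl}. Enlarging a monodromy group by reflections that come from complex conjugation is Schwarz's idea \cite{schwarz}; see also \cite[\S2.2]{ff}, and \cite{bg,fillastre} for real loci in Thurston's spaces. What we add is to realize the reflections by affine maps of $M$ and to find their mirrors directly in these coordinates.

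Section 2 constructs the reflections. Section 3 proves Theorem \ref{dec}, and Section 4 proves Theorems \ref{tri} and \ref{split}. Section 5, on which the theorems do not depend, treats the Hodge form and Proposition \ref{sw}.

We end the introduction with notation. Write $P=\R^2/\Lambda$, where $\Lambda=\{x\mapsto\pm x+2m: m\in\Z^2\}$ is the group generated by the half turns about the points of $\Z^2$. The two Dehn twists are induced by $(x,y)\mapsto(x+2y,y)$ and $(x,y)\mapsto(x,2x+y)$. On $P$ they commute with the translations by $\Z^2$, which permute the cone points transitively. Since the theorems do not depend on the numbering, \emph{we may place any cone point we like at the origin and call it $z_4$}. The points $z_1,z_2,z_3$ are then the images of $(1,0),(1,1),(0,1)$.

The elements $g_j$ generate $G$, and $g_1g_2g_3g_4=1$. As $G$ is abelian, $g_j$ acts near every point above $z_j$ as the counterclockwise rotation by $\pi$.

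Let $D$ be the triangle with corners $(0,0),(2,0),(0,2)$. Folding each side at its midpoint gives $P$. Fix a lift of $D$ to $M$. For $j=1,2,3$ let $s_j$ be the side through $z_j$, oriented counterclockwise, and let $e_j$ be its first half (Figure \ref{fig1}). Then $M$ has a cell decomposition with vertex set $\Sigma$, edges $ge_j$ and faces $gD$, and $G$ permutes the edges and the faces freely. As chains,
\begin{equation}\label{sides}
s_j=(1-g_j^{-1})e_j,\qquad \partial D=s_1+s_2+s_3 .
\end{equation}
From now on $(j,k,l)$ denotes any cyclic permutation of $(1,2,3)$.

\begin{figure}[H]
\begin{tikzpicture}[scale=1.9,ray/.style={decoration={markings,mark=at position .55 with {\arrow[>=latex]{>}}},postaction=decorate}]
\draw[ray] (0,0)--(1,0) node[pos=.5,below]{$e_1$};
\draw[ray] (2,0)--(1,0) node[pos=.5,below]{$g_1^{-1}e_1$};
\draw[ray] (2,0)--(1,1) node[pos=.5,above right]{$e_2$};
\draw[ray] (0,2)--(1,1) node[pos=.5,above right]{$g_2^{-1}e_2$};
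\draw[ray] (0,2)--(0,1) node[pos=.5,left]{$e_3$};
\draw[ray] (0,0)--(0,1) node[pos=.5,left]{$g_3^{-1}e_3$};
\foreach \x/\y in {0/0,1/0,2/0,1/1,0/2,0/1} \fill (\x,\y) circle (.025);
\node[below left] at (0,0){$z_4$};
\node[below right] at (2,0){$z_4$};
\node[above left] at (0,2){$z_4$};
\node[above] at (1,0){$z_1$};
\node[below left] at (1,1){$z_2$};
\node[right] at (0,1){$z_3$};
\node at (.55,.55){$D$};
\end{tikzpicture}
\caption{The face $D$. Each vertex is labeled by its image in $P$.}\label{fig1}
\end{figure}

\section{Affine diffeomorphisms and three reflections}

\begin{lem}\label{norm}
Every $F\in\Aff$ covers a homeomorphism $f$ of $P$ that permutes the cone points. If $f(z_a)=z_b$, then $Fg_aF^{-1}=g_b^{\pm1}$, with the sign $+$ exactly when $F$ preserves orientation.
\end{lem}

\begin{proof}
Both $M\setminus\Sigma$ and $E=\R^2\setminus\Z^2$ cover the punctured pillowcase, so they have the same universal cover $\widetilde E$. Let $d:\widetilde E\to E$ be the projection, and lift $F$ to $\widetilde F:\widetilde E\to\widetilde E$. Locally $d\widetilde F=Ld$ for an invertible affine map $L$ of $\R^2$, and by connectedness one $L$ works everywhere. Then $L(E)=E$, so $L(\Z^2)=\Z^2$. Hence $L$ normalizes $\Lambda$ and induces $f$. The second claim holds because $f$ carries a small loop around $z_a$ to a small loop around $z_b$.
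\end{proof}

Let $\sigma_l$ be the affine involution of the plane that fixes the line of $s_k$ pointwise and reverses the line of $s_j$:
\[
\sigma_1(x,y)=(-x,2x+y),\qquad \sigma_2(x,y)=(x,-y),\qquad \sigma_3(x,y)=(4-x-2y,y).
\]
These maps descend to $P$, where they fix all four cone points. On $P$, the products $\sigma_2\sigma_3$ and $\sigma_2\sigma_1$ are the horizontal and the vertical Dehn twist.

\begin{lem}\label{refl}
The map $\sigma_l$ has a lift $F_l\in\Aff$ such that $F_lgF_l^{-1}=g^{-1}$ for all $g\in G$, and
\begin{equation}\label{chains}
F_l\,s_k=-g_k\,s_k,\qquad F_l\,s_j=-g_kg_l\,s_j .
\end{equation}
\end{lem}

\begin{proof}
Since $\sigma_l$ reverses the loop around each cone point, it acts as $-1$ on the first homology of the punctured pillowcase. So it lifts to the abelian cover $M$, and its lifts conjugate each $g$ to $g^{-1}$. Let $F_l$ be the lift that fixes $e_k$.

The edge $e_k$ issues from a corner of $D$, and the other edge issuing from that corner is $e=g_j^{-1}e_j$. This corner and its image under $F_l$ lie on the two sides of $e_k$. Together they fill an angle $\pi$, which runs clockwise from $e$ to $F_le$. Hence $F_le=g_4^{-1}e$. From $s_k=(1-g_k^{-1})e_k$ and $s_j=(g_j-1)e$ we get
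\[
F_ls_k=(1-g_k)e_k=-g_ks_k,\qquad
F_ls_j=(g_j^{-1}-1)g_4^{-1}e=-g_j^{-1}g_4^{-1}s_j=-g_kg_ls_j.\qedhere
\]
\end{proof}

Up to deck transformations, therefore, $\gamma_1=F_2F_3$ and $\gamma_2=F_2F_1$. In particular they lie in $\Gamma$.

\begin{rem}
The group $\Gamma_1$ has finite index in $\Aff$. Indeed, by the proof of Lemma \ref{norm} the derivative maps $\Aff$ to $PGL(2,\Z)$ with finite kernel, and the two twists generate the level $2$ subgroup of $PSL(2,\Z)$.
\end{rem}

\section{The decomposition into eigenspaces}

\begin{proof}[Proof of Theorem \ref{dec}]
A complex representation of a finite abelian group is the direct sum of its eigenspaces. By Lemma \ref{norm}, $\Aff$ normalizes $G$, so it permutes them.

All vertices lie in $\Sigma$, so $H^1(M,\Sigma;\C)$ is the space of cellular $1$-cocycles. A $1$-cochain $\alpha$ with $g^*\alpha=\rho(g)\alpha$ for all $g$ is given by three arbitrary numbers $\alpha(e_1),\alpha(e_2),\alpha(e_3)$. By \eqref{sides}, it is a cocycle if and only if
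\begin{equation}\label{cocycle}
v_1+v_2+v_3=0,\qquad\text{where}\quad v_j=\alpha(s_j)=\bigl(1-\rho(g_j)^{-1}\bigr)\alpha(e_j).
\end{equation}
This is one linear equation in three unknowns. As $g_1,g_2,g_3$ generate $G$, its coefficients all vanish exactly when $\rho=1$.
\end{proof}

\section{The action of $\Gamma_1$ and triangle groups}

Suppose that at most one of the four $\rho(g_a)$ equals $1$. Write $\rho(g_a)=e^{2i\theta_a}$ with $0\le\theta_a<\pi$. Complex conjugation identifies the actions of $\Gamma$ on $H^1(\rho)$ and $H^1(\bar\rho)$, so we may replace $\rho$ by $\bar\rho$. This changes each nonzero $\theta_a$ to $\pi-\theta_a$. Using this and the choice of $z_4$, we can arrange that
\begin{equation}\label{normal}
\theta_j>0\quad\text{and}\quad\theta_j+\theta_k\le\pi\qquad\text{for all }(j,k,l).
\end{equation}
If some angle is $0$, call it $\theta_4$. The other three add up to $\pi$ or $2\pi$, and we may assume that they add up to $\pi$. If no angle is $0$, list the four by size. We may assume that the middle two add up to at most $\pi$, and we call the largest $\theta_4$.

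Put $\Theta=\theta_1+\theta_2+\theta_3$. The following is a precise form of Theorem \ref{tri}.

\begin{thm}\label{angles}
Assume \eqref{normal}. Then $\Gamma_1$ acts on $\mathbb{P}H^1(\rho)$ as the orientation preserving subgroup of the group generated by the reflections in the sides of a triangle $T$ with angles $a_l=\pi-\theta_j-\theta_k$. The triangle is spherical, Euclidean or hyperbolic according as $\Theta<\pi$, $\Theta=\pi$ or $\Theta>\pi$.
\end{thm}

\begin{proof}
By \eqref{cocycle}, the map $\alpha\mapsto(v_1,v_2,v_3)$ identifies $H^1(\rho)$ with $\{v_1+v_2+v_3=0\}$. Thus $\mathbb{P}H^1(\rho)$ is the sphere of shapes of plane triangles. Let $q_l$ be the point $v_l=0$. Let $U$ be the set of positively oriented triangles, that is, the set where the signed area $\frac12\operatorname{Im}(\bar v_jv_k)$ is positive. This area is the same for all $(j,k,l)$. In the coordinate $w=v_k/v_j$, the set $U$ is the upper half plane and $(q_j,q_k,q_l)=(\infty,0,-1)$.

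By Lemma \ref{refl}, the antilinear map $\alpha\mapsto\overline{F_l^*\alpha}$ preserves $H^1(\rho)$. By \eqref{chains}, it acts on $\mathbb{P}H^1(\rho)$ as
\[
R_l:\ w\longmapsto\overline{w/\rho(g_l)}=e^{2i\theta_l}\,\bar w .
\]
This is the reflection in the line $e^{i\theta_l}\R$. Without coordinates:
\begin{itemize}
\item[($*$)] $R_l$ is the reflection in the circular arc in $U$ from $q_j$ to $q_k$ that makes the angle $\theta_l$ with the arc of $\partial U$ from $q_j$ to $q_k$ not containing $q_l$.
\end{itemize}
Deck transformations act on $H^1(\rho)$ by scalars, so $\gamma_1$ and $\gamma_2$ act on $\mathbb{P}H^1(\rho)$ as $R_3R_2$ and $R_1R_2$. These generate the group of words of even length in the $R_l$, which is the orientation preserving subgroup of $\langle R_1,R_2,R_3\rangle$. It remains to recognize the three arcs in ($*$) as the sides of $T$ (Figure \ref{fig2}).

A triangle $T$ with angles $a_l$ exists in the stated geometry. For $\Theta>\pi$ the $a_l$ are nonnegative with sum $3\pi-2\Theta<\pi$; a zero angle means an ideal vertex. For $\Theta=\pi$ we have $a_l=\theta_l$. For $\Theta<\pi$ the three numbers $\theta_j+\theta_k$ satisfy the strict triangle inequalities and have sum less than $2\pi$. So they are the sides of a spherical triangle, and $T$ is its polar triangle.

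Draw $T$ in the Riemann sphere, using the round sphere, the plane, or the Poincar\'e disc with the origin inside $T$. Its sides are circular arcs, and it is inscribed in a round disc $U'$. On the sphere, $U'$ is the smaller cap bounded by the circle through the vertices, which is convex. In the other two cases $T$ lies in the Euclidean triangle with the same vertices, and $U'$ is the circumscribed disc of that triangle.

The side of $T$ opposite $a_l$ cuts off an arc of $\partial U'$, and meets it at the same angle $\theta_l'$ at both ends. At the vertices we read off
\[
\theta_j'+a_l+\theta_k'=\pi .
\]
These three equations have the unique solution $\theta_l'=\theta_l$. After replacing $T$ by its mirror image if necessary, the M\"obius map that takes each $q_l$ to the vertex with angle $a_l$ takes $U$ to $U'$. By ($*$), it conjugates $R_1,R_2,R_3$ to the reflections in the sides of $T$.
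\end{proof}

\begin{figure}[H]
\begin{tikzpicture}[scale=1.1]
\draw (0,0) circle (2);
\draw[thick,fill=black!8] (210:2) to[bend left=10] (330:2) to[bend left=10] (90:2) to[bend left=10] (210:2);
\node[above] at (90:2){$q_l$};
\node[below left] at (210:2){$q_k$};
\node[below right] at (330:2){$q_j$};
\node at (0,1.1){$a_l$};
\node at (-.5,1.6){$\theta_j$};
\node at (.5,1.6){$\theta_k$};
\node at (-1.1,-1.25){$\theta_l$};
\node at (1.1,-1.25){$\theta_l$};
\node at (0,0){$T$};
\end{tikzpicture}
\caption{The three mirrors in the disc $U$.}\label{fig2}
\end{figure}

\begin{proof}[Proof of Theorem \ref{split}]
Now let $\rho$ be arbitrary, and take $\rho$-eigenspaces in the exact sequence
\[
0\to H^0(M;\C)\to H^0(\Sigma;\C)\to H^1(M,\Sigma;\C)\xrightarrow{\ r\ }H^1(M;\C)\to0 .
\]
The fiber over $z_a$ is $G/\langle g_a\rangle$. It contributes one dimension to the $\rho$-eigenspace of $H^0(\Sigma;\C)$ if $\rho(g_a)=1$, and none otherwise. So the kernel of $r$ on $H^1(\rho)$ has dimension $n$ for $\rho\ne1$, and dimension $3$ for $\rho=1$. The value $n=4$ means $\rho=1$, and $n=3$ is impossible since $g_1g_2g_3g_4=1$. With Theorem \ref{dec} this gives (1), (3) and the dimension in (2).

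In case (2) our normalization has $\Theta=\pi$, so $T$ is Euclidean. Then $\Gamma_1$ contains elements acting as nontrivial rotations of the plane about different vertices of $T$, and its only fixed point on the sphere is $\infty$. So $H^1(\rho)$ has only one invariant line, whereas a splitting requires two.

An $\Aff$-invariant complement of $\ker r$ is $G$-invariant, so it meets each $H^1(\rho)$ in a $\Gamma$-invariant complement of the kernel there. Its existence therefore excludes case (2). Conversely, if case (2) does not occur, the sum of those $H^1(\rho)$ on which $r$ is injective is an $\Aff$-invariant complement.

For the last assertion it suffices, by symmetry, to decide when no character with $\rho(g_4)=1$ falls under (2). Let $X$ be the character group of $G/\langle g_4\rangle$, and let $X_j=\{\rho\in X:\rho(g_j)=1\}$. Any two of $X_1,X_2,X_3$ intersect trivially, and the condition in question is
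\[
X=X_1\cup X_2\cup X_3 .
\]
It holds if some $X_j=X$, that is, if some $g_j\in\langle g_4\rangle$. It also holds if $X\cong(\Z/2)^2$, because three signs with product $1$ are not all $-1$. Suppose conversely that it holds with every $X_j$ proper (this is a special case of \cite{scorza}). No group is a union of two proper subgroups, so every $X_j$ is nontrivial. For $1\neq\chi\in X_j$, the coset $\chi X_k$ misses $X_k$ and meets each of $X_j$ and $X_l$ at most once. Hence $|X_k|=2$ for every $k$, and $G/\langle g_4\rangle\cong X\cong(\Z/2)^2$.
\end{proof}

\section{The Hodge form and the spherical case}

Let $A(\alpha)=\frac i2\int_M\alpha\wedge\bar\alpha$ be the Hodge form, with the sign that makes it the signed area. It depends only on $r(\alpha)$, so it vanishes in case (1). Orientation preserving maps leave it invariant; in particular distinct $H^1(\rho)$ are orthogonal. Complex conjugation and $F_l^*$ each change its sign, so their composition preserves it. Thus the $R_l$ are also isometries of the metric defined by $A$, which is the metric used in \cite{wu}. The known signature of $A$ (see \cite{dm} and \cite[Theorem 4.1]{wu}) can be read off in our coordinates.

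\begin{prop}\label{sign}
Assume \eqref{normal}. On $H^1(\rho)$ the form $A$ is positive definite if $\Theta<\pi$, positive semidefinite of rank one if $\Theta=\pi$, and indefinite if $\Theta>\pi$.
\end{prop}

\begin{proof}
The midlines of the faces triangulate $M$ with vertex set $\Sigma$. Represent $\alpha$ by the closed form that is constant on each small triangle. All faces contribute equally to $A(\alpha)$. By Stokes' theorem, $D$ contributes the signed area of the plane hexagon with successive sides $\alpha(e_j)$, $-e^{-2i\theta_j}\alpha(e_j)$ for $j=1,2,3$. This hexagon is the triangle with sides $v_j$, with an isosceles triangle attached along each side. The one along $v_j$ has signed area
\[
\tfrac12|\alpha(e_j)|^2\sin2\theta_j=\tfrac14c_j|v_j|^2,\qquad c_j=\cot\theta_j .
\]
Hence
\[
\frac{4}{|G|}A(\alpha)=2\operatorname{Im}(\bar v_1v_2)+c_1|v_1|^2+c_2|v_2|^2+c_3|v_1+v_2|^2 .
\]
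The determinant of this form in $(v_1,v_2)$ is
\[
c_1c_2+c_2c_3+c_3c_1-1=\frac{\sin\Theta}{\sin\theta_1\sin\theta_2\sin\theta_3}.
\]
The result follows, since $0<\Theta\le3\pi/2$ and the diagonal entry $c_1+c_3$ is positive when $\Theta\le\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sw}]
We use an example from \cite[\S6]{wu}: $G=\Z/8$, $(g_1,\dots,g_4)=(1,1,1,5)$ and $\rho(1)=e^{\pi i/4}$. Every point of $\Sigma$ has cone angle $8\pi$. By Lemma \ref{norm}, an orientation preserving affine map induces an automorphism of $G$ that permutes the entries of $(1,1,1,5)$. Such an automorphism fixes the generator $1$, so the map lies in $\Gamma$ and preserves every summand.

Let $N=H^1(\rho)$, so that $\overline N=H^1(\bar\rho)\neq N$, and let $H$ be the sum of the other summands. Then $H=\overline H$. We have $\theta_1=\theta_2=\theta_3=\pi/8$, so $A$ is positive definite on $N$ by Proposition \ref{sign}.

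By Theorem \ref{angles}, $T$ is spherical with all angles $3\pi/4$. So the image of $\Gamma_1$ in $SO(3)$ contains a rotation of order $4$ about each vertex of $T$. A finite subgroup of $SO(3)$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral. Only the octahedral group has rotations of order $4$ about different axes, and these axes are mutually perpendicular. If the image were finite, $T$ would thus have three right angles, which it does not. So the image of $\Gamma$ is an infinite subgroup of the compact group $U(N,A)$, and it is not discrete.
\end{proof}

\begin{rem}
In this example $\rho^4(g_a)=-1$ for all $a$, so $M$ is a translation surface. The real and imaginary parts of its abelian differential lie in $H^1(\rho^4)$. Hence $H$ contains the tangent space to the $GL(2,\R)$-orbit of $M$, as in \cite[Remark 1]{wu}.
\end{rem}

\begin{thebibliography}{GLL11}

\bibitem[BG92]{bg} C. Bavard and \'E. Ghys, \emph{Polygones du plan et poly\`edres hyperboliques}, Geom. Dedicata 43 (1992), 207--224.

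\bibitem[CM16]{cm} G. Cousin and D. Moussard, \emph{Finite braid group orbits in $\mathrm{Aff}(\C)$-character varieties of the punctured sphere}, arXiv:1604.04234.

\bibitem[DM86]{dm} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[FF21]{ff} S. Filip and C. Fougeron, \emph{A cyclotomic family of thin hypergeometric monodromy groups in $Sp_4(\R)$}, arXiv:2106.09181.

\bibitem[Fil11]{fillastre} F. Fillastre, \emph{From spaces of polygons to spaces of polyhedra following Bavard, Ghys and Thurston}, Enseign. Math. 57 (2011), 23--56.

\bibitem[GLL11]{gl} A. Gonz\'alez and J. L. L\'opez-L\'opez, \emph{Shapes of tetrahedra with prescribed cone angles}, Conform. Geom. Dyn. 15 (2011), 50--63.

\bibitem[MY09]{my} C. Matheus and J.-C. Yoccoz, \emph{The action of the affine diffeomorphisms on the relative homology group of certain exceptionally symmetric origamis}, arXiv:0912.1425.

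\bibitem[Sch73]{schwarz} H. A. Schwarz, \emph{Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt}, J. Reine Angew. Math. 75 (1873), 292--335.

\bibitem[Sco26]{scorza} G. Scorza, \emph{I gruppi che possono pensarsi come somme di tre loro sottogruppi}, Boll. Un. Mat. Ital. 5 (1926), 216--218.

\bibitem[Thu98]{thurston} W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

\bibitem[Wri12]{wright} A. Wright, \emph{Schwarz triangle mappings and Teichm\"uller curves: abelian square-tiled surfaces}, arXiv:1203.2683.

\bibitem[Wu14]{wu} C. Wu, \emph{The relative cohomology of abelian covers of the flat pillowcase}, arXiv:1402.6667.

\end{thebibliography}
\end{document}
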